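\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathscr B_\gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gx}{G_n\!\cdot\!x}
\newcommand{\coef}{\langle f,G_nv\rangle}

\begin{document}

\title[Moderate deviations for coefficients: a short proof]
{A short proof of the moderate deviation theorems for the coefficients
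of random walks on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent random elements of
$\GL_d(\R)$ whose common law has an exponential moment and is strongly
irreducible and proximal. Xiao, Grama and Liu proved a Cram\'er type
moderate deviation expansion and a local limit theorem with moderate
deviations for the coefficients $\coef$. We give a short proof of both
theorems. It rests on one bound for the complex Laplace transform of a
truncation of $\log|\coef|$, after which the classical argument for
independent summands applies. The proof also replaces the error $o(1)$ in
the Cram\'er type expansion by $O((1+t)/\sqrt n)$, for $0\leq t\leq c\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and objectives}
Let $V=\R^d$, let $g_1,g_2,\ldots$ be independent random elements of
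$\GL(V)$ with the same law $\mu$, and put $G_n=g_n\cdots g_1$. The limit
theory of this random walk goes back to Furstenberg and Kesten \cite{FK60}
and to Le Page \cite{LeP82}; the books \cite{BL85,BQ16b} give full accounts.
We are concerned with the coefficients $\coef$, where $v\in V$ and
$f\in V^*$. For invertible matrices, Guivarc'h and Raugi \cite{GR85} showed
that $(\log|\coef|-n\lambda_1)/(\sigma\sqrt n)$ is asymptotically standard
normal, where $\lambda_1$ is the first Lyapunov exponent and $\sigma>0$ is a
constant. The optimal Berry--Esseen bound is due to Dinh, Kaufmann and Wu
\cite{DKW21,DKW21b}. Local limit theorems are proved in
\cite{GQX22,DKW21,DKW21b}, an Edgeworth expansion in \cite{XGLa}, and
precise large deviations in \cite{XGL23}.

In the moderate deviation range, Xiao, Grama and Liu \cite{XGL} proved that,
uniformly in $t\in[0,o(\sqrt n)]$ and in unit vectors $v$ and $f$,
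\begin{equation}\label{intro}
\frac{\PP\big(\log|\coef|-n\lambda_1\geq\sqrt n\sigma t\big)}{1-\Phi(t)}
=e^{\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}\,[1+o(1)],
\end{equation}
where $\Phi$ is the standard normal distribution function and $\zeta$ is
the Cram\'er series. They also treated the lower tail, allowed a target
function of the direction of $G_nv$, and proved a local limit theorem in
the same range. They had earlier obtained such results for $\log\|G_nv\|$
in \cite{XGL22}. For sums of weakly dependent stationary variables, with
applications to random walks on $\GL(V)$, Jirak \cite{Jir26} has recently
proved Cram\'er type bounds in ranges $t\leq n^\beta$ with $\beta<1/2$.

Our objective is a short proof of the two main theorems of \cite{XGL} in
their full generality. It gives slightly more: the term $o(1)$ in
\eqref{intro} is $O((1+t)/\sqrt n)$, as it is for independent summands and
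for $\log\|G_nv\|$. We have not found this rate for the coefficients in the
literature.

\subsection{Proof strategy}
For unit vectors $v$ and $f$, write $x=\R v$, $y=\R f$ and
$\delta(y,x)=|\langle f,v\rangle|$. Then
\begin{equation}\label{decomp}
\log|\coef|=\log\|G_nv\|+\log\delta(y,\Gx).
\end{equation}
The first term is a cocycle and is governed by transfer operators $P_z$.
The second term is singular along a hyperplane, and this is the difficulty.

The proof in \cite{XGL} changes the measure by means of the first term and
discretizes the second by a partition of unity. Each piece is expanded by
Fourier analysis, separately for the two tails. The pieces are summed using
a regularity theorem under the changed measure. The expansion for
$\log\|G_nv\|$ from \cite{XGL22} supplies one of the bounds and the small
values of $t$. The authors point out that they did not see how to apply the
classical method of Cram\'er \cite{Cra38,Pet75}.

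That method does apply if the measure is changed by means of the whole sum
\eqref{decomp}. We replace $\delta$ by $\max\{\delta,e^{-m}\}$, which alters
the sum with probability $O(e^{-\eta m})$, and call the result $S$. The key
estimate, Proposition \ref{key}, says that $\kappa(z)^{-n}\E e^{zS}$ is
bounded on a fixed complex disc, where $\kappa(z)$ is the leading eigenvalue
of $P_z$. It follows from the Cauchy--Schwarz inequality and a telescoping
sum. Boundedness is all we need, since Cauchy's estimate then controls the
derivative. One computation now covers both tails and all values of $t$,
and the same change of measure gives the local limit theorem.

For the Cram\'er type expansion we use two classical facts on random
matrices: Le Page's spectral gap, and Guivarc'h's regularity theorem for
the invariant measure of the \emph{original} walk. For the local limit
theorem we add the usual non-arithmeticity of $P_{iu}$. We use no limit
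theorem for $\log\|G_nv\|$ and no regularity or spectral theory under a
changed measure.

Several ideas are borrowed. Discarding a neighborhood of the hyperplane and
decomposing the rest into scales is done in \cite{GQX22,DKW21}. Differences
of successive truncations, with the spectral gap applied for a time
proportional to the truncation level, appear for $z=0$ in
\cite[Section 3]{DKW21b}. For real $z$, the quantity bounded in
\eqref{nuz} below is a truncation of the prefactor found in \cite{XGL23}.
For positive matrices, a change of measure built on the coefficient is used
in \cite{XGLb}. The passage from an analytic Laplace transform to
Cram\'er's expansion is classical \cite{Sta66,Hwa96,FMN16}, and the last
step of Section \ref{sec-llt} is Breiman's \cite[Chapter 10]{Bre68}; we
include both arguments. Our contribution is the bound for complex $z$ and
the observation that it suffices.

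\section{Main results}

\subsection{Notation and conditions}
The space $V=\R^d$, $d\geq2$, is Euclidean, and $V^*$ carries the dual norm.
Throughout, $v\in V$ and $f\in V^*$ are unit vectors, $x=\R v$, $y=\R f$ and
$\delta(y,x)=|\langle f,v\rangle|$. For $g\in\GL(V)$ we write
\[
g\cdot x=\R gv,\qquad \sigma(g,x)=\log\|gv\|,\qquad
N(g)=\max\{\|g\|,\|g^{-1}\|\}.
\]
The distance $\mathbf d(x,x')$ on the projective space $\PP(V)$ is the sine
of the angle between $x$ and $x'$. For $0<\gamma<1$, let $\B$ be the space
of functions $\varphi:\PP(V)\to\mathbb C$ with
\[
\|\varphi\|_\gamma=\|\varphi\|_\infty
+\sup_{x\neq x'}\frac{|\varphi(x)-\varphi(x')|}{\mathbf d(x,x')^\gamma}<\infty .
\]
This norm is submultiplicative. Our conditions are those of \cite{XGL}.

\medskip
\noindent\textbf{A1.} \emph{$\int N(g)^\varepsilon\mu(dg)<\infty$ for some
$\varepsilon>0$.}

\smallskip
\noindent\textbf{A2.} \emph{The closed semigroup generated by the support of
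$\mu$ preserves no finite union of nonzero proper subspaces of $V$, and it
contains a matrix with a simple eigenvalue that is strictly larger in
modulus than all its other eigenvalues.}
\medskip

Under these conditions the Markov chain $(\Gx)$ has a unique invariant
probability measure $\nu$. The transfer operators $P_z$ are defined, for
$|\Re z|<\varepsilon$, by the case $n=1$ of
\begin{equation}\label{Pz}
P_z^n\varphi(x)=\E\big[e^{z\sigma(G_n,x)}\varphi(\Gx)\big];
\end{equation}
the general case follows from the cocycle property of $\sigma(\cdot,\cdot)$.
For $z$ near $0$, the operator $P_z$ has a leading eigenvalue
$\kappa(z)=e^{\Lambda(z)}$, with $\Lambda'(0)=\lambda_1$ and
$\Lambda''(0)=\sigma^2>0$; see Lemma \ref{lepage}. The Cram\'er series
$\zeta(\theta)=\Lambda'''(0)/(6\sigma^3)+\cdots$ is the analytic function
defined for small $\theta$ by
\begin{equation}\label{zeta}
s\Lambda'(s)-\Lambda(s)=\frac{\theta^2}2-\theta^3\zeta(\theta),
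\qquad\text{where}\quad \Lambda'(s)=\lambda_1+\sigma\theta .
\end{equation}

The letters $c$, $C$ and the symbol $O(\cdot)$ denote positive constants and
bounds that depend only on $\mu$ and on the fixed exponent $\gamma$, unless
stated otherwise. We set $\log0=-\infty$.

\subsection{Moderate deviation expansions}
Restricted to $t=o(\sqrt n)$, the following result gives
\cite[Theorem 2.1]{XGL}.

\begin{theorem}\label{thm-cramer}
Assume \textbf{A1} and \textbf{A2}. There are constants
$\gamma,c_0,n_0>0$ such that, for all $n\geq n_0$, $t\in[0,c_0\sqrt n]$,
$\varphi\in\B$ and all unit vectors $v$ and $f$,
\begin{align*}
\frac{\E\big[\varphi(\Gx)\mathds 1_{\{\log|\coef|-n\lambda_1\geq\sqrt n\sigma t\}}\big]}{1-\Phi(t)}
&=e^{\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}
\Big[\nu(\varphi)+\|\varphi\|_\gamma\,O\Big(\frac{1+t}{\sqrt n}\Big)\Big],\\
\frac{\E\big[\varphi(\Gx)\mathds 1_{\{\log|\coef|-n\lambda_1\leq-\sqrt n\sigma t\}}\big]}{\Phi(-t)}
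&=e^{-\frac{t^3}{\sqrt n}\zeta(-\frac t{\sqrt n})}
\Big[\nu(\varphi)+\|\varphi\|_\gamma\,O\Big(\frac{1+t}{\sqrt n}\Big)\Big].
\end{align*}
\end{theorem}

\subsection{Local limit theorem with moderate deviations}
The next result is \cite[Theorem 2.2]{XGL}. For a function with compact
support, direct Riemann integrability is the same as Riemann integrability.

\begin{theorem}\label{thm-llt}
Assume \textbf{A1} and \textbf{A2}. There is a constant $\gamma>0$ with the
following property. Let $\psi$ be a Riemann integrable Borel function on
$\R$ with compact support, extended by $\psi(-\infty)=0$, and let
$t_n=o(\sqrt n)$. Then, as $n\to\infty$, uniformly in $|t|\leq t_n$, in
$\|\varphi\|_\gamma\leq1$ and in unit vectors $v$ and $f$,
\[
\E\Big[\varphi(\Gx)\,\psi\big(\log|\coef|-n\lambda_1-\sqrt n\sigma t\big)\Big]
=\frac{e^{-\frac{t^2}2+\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}}{\sigma\sqrt{2\pi n}}
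\Big[\nu(\varphi)\int_\R\psi(w)\,dw+o(1)\Big].
\]
\end{theorem}

The notation of \cite{XGL} also allows $d=1$. In that case \textbf{A2} is
empty, and one has to assume that $\log|g_1|$ is non-constant in Theorem
\ref{thm-cramer} and non-lattice in Theorem \ref{thm-llt}. The three results
quoted below are then trivial, and our proofs apply unchanged.

\section{Proof of the Cram\'er type moderate deviation expansion}

\subsection{Spectral gap and regularity}
The first result is due to Le Page \cite{LeP82}; see also
\cite[Chapter V]{BL85} and \cite{BQ16b}. Both results of this subsection are
recalled for $\GL_d(\R)$ in \cite[Section 2]{DKW21}.

\begin{lemma}[Le Page]\label{lepage}
Assume \textbf{A1} and \textbf{A2}, and fix $\gamma>0$ small enough. Then
$z\mapsto P_z$ is a holomorphic family of bounded operators on $\B$ in a
strip around the imaginary axis. There are constants $a>0$ and
$0<s_0<\min\{1,\varepsilon\}$, and maps $\Lambda(z)\in\mathbb C$,
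$r_z\in\B$, $\nu_z\in\B'$, holomorphic in a neighborhood of
$\{|z|\leq s_0\}$, such that, with $\kappa=e^\Lambda$,
\begin{equation}\label{gap}
\big\|\kappa(z)^{-j}P_z^jF-\nu_z(F)r_z\big\|_\gamma\leq Ce^{-aj}\|F\|_\gamma,
\qquad |z|\leq s_0,\ j\geq0,\ F\in\B .
\end{equation}
Here $\nu(r_z)=1$, $r_0=1$ and $\nu_0=\nu$. The function $\Lambda$ is real on
the real axis, and $\Lambda(0)=0$, $\Lambda'(0)=\lambda_1$,
$\Lambda''(0)=\sigma^2>0$.
\end{lemma}

The second result is from \cite{Gui90}; see also
\cite[Theorem 14.1]{BQ16b}.

\begin{lemma}[Guivarc'h]\label{guivarch}
Assume \textbf{A1} and \textbf{A2}. There is $\eta\in(0,1]$ such that
\[
\sup_{y\in\PP(V^*)}\int_{\PP(V)}\delta(y,x)^{-\eta}\,\nu(dx)<\infty .
\]
\end{lemma}

\subsection{The Laplace transform of the truncated coefficient}
For an integer $k\geq0$, put $\delta_k=\max\{\delta(y,\cdot),e^{-k}\}$. This
function is $\sqrt2$-Lipschitz and takes its values in $[e^{-k},1]$. If
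$|\Re z|\leq1$, the derivative of $w\mapsto w^z$ is bounded by $|z|e^{2k}$
on that interval. Hence
\begin{equation}\label{holder}
\|\delta_k^z\|_\gamma\leq(1+2|z|)e^{2k},\qquad|\Re z|\leq1 .
\end{equation}
Given integers $n\geq1$, $m\geq0$ and a function $\varphi\in\B$, define
\[
S=\sigma(G_n,x)+\log\delta_m(\Gx),\qquad
H(z)=\kappa(z)^{-n}\,\E\big[\varphi(\Gx)e^{zS}\big].
\]
By \textbf{A1}, $H$ is holomorphic for $|z|<s_0$. By \eqref{Pz},
\begin{equation}\label{laplace}
\E\big[\varphi(\Gx)e^{zS}\big]=P_z^n(\varphi\delta_m^z)(x).
\end{equation}

\begin{proposition}\label{key}
Assume \textbf{A1} and \textbf{A2}. There are constants $s_1\in(0,s_0/2]$ and
$C>0$ such that, whenever $2m\leq an$, for all $\varphi\in\B$ and all unit
vectors $v$ and $f$,
\begin{equation}\label{keybounds}
\sup_{|z|\leq s_1}|H(z)|\leq C\|\varphi\|_\gamma
\qquad\text{and}\qquad
\PP\big(S\neq\log|\coef|\big)\leq Ce^{-\eta m}.
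\end{equation}
\end{proposition}

\begin{proof}
Let $|z|\leq s_0/2$, $F\in\B$ and $j\geq0$. The Cauchy--Schwarz inequality,
the invariance of $\nu$ and \eqref{gap} give
\[
|\nu(P_z^jF)|^2\leq\nu\big(P_{2\Re z}^j1\big)\,\nu\big(P_0^j|F|^2\big)
\leq C\kappa(2\Re z)^j\,\|F\|_{L^2(\nu)}^2 .
\]
Now integrate \eqref{gap} against $\nu$, using $\nu(r_z)=1$. Since
$\Lambda(z)=O(|z|)$, we find a constant $b>0$ such that
\begin{equation}\label{interp}
|\nu_z(F)|\leq Ce^{b|z|j}\|F\|_{L^2(\nu)}+Ce^{-aj}\|F\|_\gamma
\qquad\text{for every }j\geq0 .
\end{equation}

Assume that $\|\varphi\|_\gamma=1$, and let
$F_k=\varphi\,(\delta_{k+1}^z-\delta_k^z)$ for $k\geq0$. This function is
bounded by $2e^{(k+1)|z|}$. It vanishes outside the set
$\{\delta(y,\cdot)<e^{-k}\}$, whose $\nu$-measure is at most $Ce^{-\eta k}$
by Lemma \ref{guivarch}. Together with \eqref{holder}, this gives
\[
\|F_k\|_{L^2(\nu)}\leq Ce^{(|z|-\eta/2)k},\qquad\|F_k\|_\gamma\leq Ce^{2k}.
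\]
Choose $s_1\in(0,s_0/2]$ with $(1+3b/a)s_1\leq\eta/4$. For $|z|\leq s_1$,
the bound \eqref{interp} with $j=\lceil3k/a\rceil$ yields
$|\nu_z(F_k)|\leq Ce^{-\eta k/4}+Ce^{-k}$. As $\delta_0=1$, we conclude that
\begin{equation}\label{nuz}
|\nu_z(\varphi\delta_m^z)|=\Big|\nu_z(\varphi)+\sum_{k=0}^{m-1}\nu_z(F_k)\Big|\leq C,
\qquad|z|\leq s_1 .
\end{equation}
By \eqref{laplace}, \eqref{gap} and \eqref{holder}, we have
$H(z)=\nu_z(\varphi\delta_m^z)r_z(x)+O(e^{2m-an})$. This proves the first
bound in \eqref{keybounds}.

If $S\neq\log|\coef|$, then $\delta_m(\Gx)=e^{-m}$ by \eqref{decomp}. By
Markov's inequality, \eqref{gap} at $z=0$ and \eqref{holder}, this event has
probability at most
\[
e^{-\eta m}P_0^n(\delta_m^{-\eta})(x)
\leq e^{-\eta m}\big[\nu(\delta_m^{-\eta})+Ce^{2m-an}\big].
\]
The bracket is bounded, by Lemma \ref{guivarch}.
\end{proof}

\subsection{A change of measure}\label{sec-change}
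Both theorems are linear in $\varphi$. If $\|\varphi\|_\gamma\leq1$, then
$\varphi$ is a linear combination of $2+\Re\varphi$, $2+\Im\varphi$ and $2$,
with absolute constants as coefficients. So we may assume from now on that
\[
\varphi\text{ is real},\qquad\varphi\geq1,\qquad\|\varphi\|_\gamma\leq3 .
\]
Let $n\geq n_0$ and $|t|\leq c_0\sqrt n$, where $t$ may have either sign.
The constant $c_0$ is taken small enough, and $n_0$ large enough, for the
finitely many requirements below. We choose the truncation level $m$ and the
real number $s$ near $0$ by
\[
m=\big\lceil(1+|t|)\sqrt n\,\big\rceil,\qquad
\Lambda'(s)=\lambda_1+\frac{\sigma t}{\sqrt n},
\]
and we put $\sigma_s^2=\Lambda''(s)$. Then $2m\leq an$, so Proposition
\ref{key} applies, and $\eta m\geq t^2+\eta\sqrt n$. By the inverse function
theorem, $s$ has the sign of $t$ and
\begin{equation}\label{saddle}
s=\frac t{\sigma\sqrt n}\Big[1+O\Big(\frac{|t|}{\sqrt n}\Big)\Big],\qquad
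\sigma_s=\sigma+O\Big(\frac{|t|}{\sqrt n}\Big).
\end{equation}
In particular $|s|\leq s_1/4$ and $\sigma_s\geq\sigma/2$. By \eqref{zeta},
\[
D:=e^{n[\Lambda(s)-s\Lambda'(s)]}
=e^{-\frac{t^2}2+\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}\geq e^{-t^2}.
\]
Proposition \ref{key} and Cauchy's estimate give $|H'(z)|\leq C$ for
$|z|\leq s_1/2$. Moreover, $H(0)=P_0^n\varphi(x)$ is at least $1$ and equals
$\nu(\varphi)+O(e^{-an})$. Therefore
\begin{equation}\label{Hs}
H(s)\geq\frac12,\qquad H(s)=\nu(\varphi)+O\Big(\frac{1+|t|}{\sqrt n}\Big).
\end{equation}

Define a probability measure $\Q$ and a random variable $T$ by
\[
d\Q=\frac{\varphi(\Gx)\,e^{sS}}{\kappa(s)^nH(s)}\,d\PP,\qquad
T=S-n\Lambda'(s)=S-n\lambda_1-\sqrt n\sigma t .
\]
For a bounded Borel function $h$ on $[-\infty,\infty)$, we have
$\E[\varphi(\Gx)h(T)]=D\,H(s)\,\E_\Q[e^{-sT}h(T)]$. By \eqref{keybounds},
the truncation acts with probability at most
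$Ce^{-\eta m}\leq CDe^{-\eta\sqrt n}$. Hence
\begin{multline}\label{change}
\E\Big[\varphi(\Gx)\,h\big(\log|\coef|-n\lambda_1-\sqrt n\sigma t\big)\Big]\\
=D\,\Big\{H(s)\,\E_\Q\big[e^{-sT}h(T)\big]
+\|h\|_\infty\,O\big(e^{-\eta\sqrt n}\big)\Big\}.
\end{multline}
Both theorems will follow from this formula and the next lemma.

\begin{lemma}\label{charfun}
There are constants $u_0,c,C>0$ such that, for $|u|\leq u_0$,
\[
\big|\E_\Q e^{iuT}-e^{-n\sigma_s^2u^2/2}\big|\leq C|u|e^{-cnu^2}.
\]
\end{lemma}

\begin{proof}
For $|u|\leq s_1/4$, the definition of $H$, Taylor's formula and the bound
on $H'$ give
\[
\E_\Q e^{iuT}=e^{n[\Lambda(s+iu)-\Lambda(s)-iu\Lambda'(s)]}\,\frac{H(s+iu)}{H(s)}
=e^{-n\sigma_s^2u^2/2+\rho}\,\big[1+O(|u|)\big],
\]
with $|\rho|\leq Cn|u|^3$. If $u_0$ is small and $|u|\leq u_0$, then
$|\rho|\leq n\sigma_s^2u^2/4$. Since $|e^\rho-1|\leq|\rho|e^{|\rho|}$, the
difference to be estimated is at most
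$C|u|(1+nu^2)e^{-n\sigma_s^2u^2/4}\leq C|u|e^{-cnu^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cramer}}
Let $Z$ be a centered normal variable with variance $n\sigma_s^2$. Its
density is at most $C/\sqrt n$. By Esseen's smoothing inequality
\cite[Chapter V, \S1]{Pet75} and Lemma \ref{charfun}, every interval $I$
satisfies
\begin{equation}\label{BE}
|\Q(T\in I)-\PP(Z\in I)|
\leq C\int_{-u_0}^{u_0}\big|\E_\Q e^{iuT}-\E e^{iuZ}\big|\,\frac{du}{|u|}
+\frac C{u_0\sqrt n}\leq\frac C{\sqrt n}.
\end{equation}
For the upper tail take $t\geq0$ and $h=\mathds 1_{[0,\infty)}$. For the
lower tail take $t\leq0$ and $h=\mathds 1_{[-\infty,0]}$. In both cases the
function $w\mapsto e^{-sw}h(w)$ takes its values in $[0,1]$, and its
superlevel sets are intervals. Integrating \eqref{BE} over the levels, we get
\[
\E_\Q\big[e^{-sT}h(T)\big]=\E\big[e^{-sZ}h(Z)\big]+O(n^{-1/2})=R(\tau)+O(n^{-1/2}),
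\]
where $\tau=|s|\sigma_s\sqrt n$ and
\[
R(u)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-uw-w^2/2}\,dw=e^{u^2/2}\,[1-\Phi(u)].
\]
The integral shows that $|R'(u)|\leq u^{-2}$ for $u>0$ and that
$R(u)\geq c/(1+u)$ for $u\geq0$. By \eqref{saddle}, we have
$\tau=|t|+O(t^2/\sqrt n)$ and $\tau\geq|t|/2$. Thus
$R(\tau)=R(|t|)+O(n^{-1/2})$. Inserting this and \eqref{Hs} into
\eqref{change}, we find that the left-hand side of \eqref{change} equals
\[
D\,\big\{H(s)R(|t|)+O(n^{-1/2})\big\}
=D\,R(|t|)\Big[\nu(\varphi)+O\Big(\frac{1+|t|}{\sqrt n}\Big)\Big].
\]
Since $D\,R(|t|)=[1-\Phi(|t|)]\,e^{\frac{t^3}{\sqrt n}\zeta(\frac t{\sqrt n})}$,
both expansions are proved. \qed

\section{Proof of the local limit theorem with moderate deviations}
\label{sec-llt}

We need one more classical fact, for which we refer to
\cite[Theorem A]{GL16} and \cite[Section 2.3]{DKW21}.

\begin{lemma}\label{nonarith}
Assume \textbf{A1} and \textbf{A2}, and fix $\gamma>0$ small enough. For
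every real $u\neq0$, the spectral radius of $P_{iu}$ on $\B$ is less
than~$1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-llt}]
We keep the setting of Section \ref{sec-change}. To obtain uniformity, we
let $t$, $v$, $f$ and $\varphi$ depend on $n$ in an arbitrary way, with
$|t|\leq t_n$. Then $s\to0$ and $m=o(n)$. By \eqref{change} and \eqref{Hs},
it suffices to prove that
\begin{equation}\label{goal}
\sigma\sqrt{2\pi n}\;\E_\Q\big[e^{-sT}\psi(T)\big]\longrightarrow\int_\R\psi(w)\,dw .
\end{equation}

Fix $K>u_0$. By Lemma \ref{nonarith}, for each $u\neq0$ some power of
$P_{iu}$ has norm less than $1/2$. By continuity, the same power of $P_z$
has norm less than $1/2$ for $z$ near $iu$. By compactness,
$\|P_z^n\|\leq C_Ke^{-c_Kn}$ for all $n$ and all $z$ in a neighborhood of
$\{iu:u_0\leq|u|\leq K\}$, where $c_K,C_K>0$ depend on $K$. Hence, by
\eqref{laplace}, \eqref{holder} and \eqref{Hs}, for large $n$ and
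$u_0\leq|u|\leq K$,
\[
\big|\E_\Q e^{iuT}\big|
=\frac{\big|P_{s+iu}^n(\varphi\delta_m^{s+iu})(x)\big|}{\kappa(s)^nH(s)}
\leq C_K'\,e^{-c_Kn+2m-n\Lambda(s)}\leq e^{-c_Kn/2}.
\]
Together with Lemma \ref{charfun}, this gives
\[
\sqrt n\int_{-K}^K\big|\E_\Q e^{iuT}-e^{-n\sigma_s^2u^2/2}\big|\,du\longrightarrow0 .
\]
Let $h$ be a continuous integrable function whose Fourier transform
$\widehat h(u)=\int e^{-iuw}h(w)\,dw$ has compact support. Since $K$ is
arbitrary and $\sigma_s\to\sigma$, Fourier inversion shows that
\begin{equation}\label{bandlimited}
\sigma\sqrt{2\pi n}\;\E_\Q h(T)
=\frac{\sigma\sqrt n}{\sqrt{2\pi}}\int_\R\widehat h(u)\,e^{-n\sigma_s^2u^2/2}\,du+o(1)
\longrightarrow\widehat h(0)=\int_\R h(w)\,dw .
\end{equation}

The function $h_0(w)=(\sin^2w+\sin^2\pi w)/w^2$, extended continuously at
$0$, is integrable and strictly positive, and $\widehat h_0$ has compact
support. Apply \eqref{bandlimited} to $h(w)=e^{i\xi w}h_0(w)$ for each
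$\xi\in\R$. By L\'evy's continuity theorem, the finite measures
$\sigma\sqrt{2\pi n}\,h_0(w)\,\Q(T\in dw)$ converge weakly to $h_0(w)\,dw$.
The functions $\psi/h_0$ and $|\psi|/h_0$ are bounded and continuous almost
everywhere. Therefore $\sigma\sqrt{2\pi n}\,\E_\Q\psi(T)\to\int\psi$, and
$\sqrt n\,\E_\Q|\psi(T)|$ is bounded. As $e^{-sw}\to1$ uniformly on the
support of $\psi$, we obtain \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ16b} Y. Benoist, J.-F. Quint.
\emph{Random walks on reductive groups}. Springer, 2016.

\bibitem{BL85} P. Bougerol, J. Lacroix.
\emph{Products of random matrices with applications to Schr\"odinger
operators}. Birkh\"auser, 1985.

\bibitem{Bre68} L. Breiman. \emph{Probability}. Addison-Wesley, 1968.

\bibitem{Cra38} H. Cram\'er.
Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es.
\emph{Actualit\'es Sci. Indust.} 736 (1938), 5--23.

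\bibitem{DKW21} T.-C. Dinh, L. Kaufmann, H. Wu.
Berry--Esseen bound and local limit theorem for the coefficients of products
of random matrices. arXiv:2110.09032.

\bibitem{DKW21b} T.-C. Dinh, L. Kaufmann, H. Wu.
Berry--Esseen bounds with targets and local limit theorems for products of
random matrices. arXiv:2111.14109.

\bibitem{FMN16} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali.
\emph{Mod-$\phi$ convergence: normality zones and precise deviations}.
Springer, 2016.

\bibitem{FK60} H. Furstenberg, H. Kesten.
Products of random matrices.
\emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{GQX22} I. Grama, J.-F. Quint, H. Xiao.
A zero-one law for invariant measures and a local limit theorem for
coefficients of random walks on the general linear group.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 2321--2346.

\bibitem{Gui90} Y. Guivarc'h.
Produits de matrices al\'eatoires et applications aux propri\'et\'es
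g\'eom\'etriques des sous-groupes du groupe lin\'eaire.
\emph{Ergodic Theory Dynam. Systems} 10 (1990), 483--512.

\bibitem{GL16} Y. Guivarc'h, \'E. Le Page.
Spectral gap properties for linear random walks and Pareto's asymptotics for
affine stochastic recursions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 503--574.

\bibitem{GR85} Y. Guivarc'h, A. Raugi.
Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes
de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 187--242.

\bibitem{Hwa96} H.-K. Hwang.
Large deviations for combinatorial distributions. I. Central limit theorems.
\emph{Ann. Appl. Probab.} 6 (1996), 297--319.

\bibitem{Jir26} M. Jirak.
Optimal Cram\'er-type moderate deviation principles, optimal transport and
weak dependence. arXiv:2612.02925.

\bibitem{LeP82} \'E. Le Page.
Th\'eor\`emes limites pour les produits de matrices al\'eatoires.
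In \emph{Probability measures on groups}, Lecture Notes in Math. 928,
Springer, 1982, 258--303.

\bibitem{Pet75} V. V. Petrov.
\emph{Sums of independent random variables}. Springer, 1975.

\bibitem{Sta66} V. A. Statulevi\v{c}ius.
On large deviations. \emph{Z. Wahrsch. Verw. Gebiete} 6 (1966), 133--144.

\bibitem{XGL22} H. Xiao, I. Grama, Q. Liu.
Berry--Esseen bound and precise moderate deviations for products of random
matrices. \emph{J. Eur. Math. Soc.} 24 (2022), 2691--2750.

\bibitem{XGL} H. Xiao, I. Grama, Q. Liu.
Moderate deviations and local limit theorems for the coefficients of random
walks on the general linear group. arXiv:2209.04628.

\bibitem{XGLa} H. Xiao, I. Grama, Q. Liu.
Edgeworth expansion for the coefficients of random walks on the general
linear group. arXiv:2209.03623.

\bibitem{XGLb} H. Xiao, I. Grama, Q. Liu.
Edgeworth expansion and large deviations for the coefficients of products of
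positive random matrices. arXiv:2209.03158.

\bibitem{XGL23} H. Xiao, I. Grama, Q. Liu.
Large deviation expansions for the coefficients of random walks on the
general linear group. \emph{Ann. Probab.} 51 (2023), 1380--1420.

\end{thebibliography}

\end{document}
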